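\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\br}{\bar\rho}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newenvironment{rmk}{\paragraph{Remark}}{}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A Short Proof of the Stability of Expanding\\ Viscous Radiation Gaseous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Liu's theorems (arXiv:1710.06527) on expanding viscous
radiation gaseous stars. In suitable variables, the perturbation of a linearly
expanding star solves heat equations with time-independent coefficients, and all the
nonlinear terms lie in one Banach algebra. One linear energy estimate for each equation
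and the contraction principle then give existence, uniqueness and stability, for the
isentropic and the thermodynamic model at once. Liu's restrictions on the expanding rate
are not needed. We also reprove the instability of the self-similarly expanding star.
\end{abstract}

\noindent{\bf MSC class:} 35Q30, 35Q85, 35R35, 35B35

\tableofcontents

\section{Introduction}

A viscous monatomic gas which moves under its own gravity obeys, in the region
$\Omega(t)$ that it fills,
\begin{equation*}
\begin{cases}
\rho_t+\dv(\rho\vec U)=0,\\
\rho(\vec U_t+\vec U\cdot\nabla\vec U)+\nabla P+\rho\nabla\Psi=\dv\mathbb S,
\end{cases}
\qquad
\mathbb S=\mu\bigl(\nabla\vec U+\nabla\vec U^\top-\tfrac23\dv\vec U\,\mathbb I_3\bigr).
\end{equation*}
Here $\mu>0$ is a constant and $\Delta\Psi=\rho$ in $\mathbb R^3$. The boundary moves
with the gas and carries no stress. In {\bf the isentropic model}, $P=\rho^{4/3}$. In
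{\bf the thermodynamic model}, $P=K\rho\theta$ and the temperature satisfies
\begin{equation*}
3K\rho(\theta_t+\vec U\cdot\nabla\theta)+P\,\dv\vec U-\Delta\theta
=\epsilon\rho+\mathbb S:\nabla\vec U,\qquad\theta|_{\partial\Omega(t)}=0,
\end{equation*}
with constants $K,\epsilon>0$. The specific heat $3K$ is the value for which the
expanding solutions below exist.

The expanding solutions of the isentropic model go back to Goldreich and Weber
\cite{GW}; see also Fu and Lin \cite{FL}. Those of the thermodynamic model come from
\cite{LiuModel}. Without viscosity, their stability was studied by Had\v zi\'c and Jang
\cite{HJ} for radial perturbations, and by Had\v zi\'c, Jang and Lam \cite{HJL} for
general ones. The viscous problem was treated by Liu \cite{Liu}, who built on the work of
Luo, Xin and Zeng \cite{LXZ} on Lane--Emden stars. For each model, the proof in
\cite{Liu} combines nonlinear energy estimates of two orders, interior estimates of two
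orders and elliptic estimates, with a hierarchy of temporal weights, and then appeals to
a local existence theory. Related problems have since been treated by Liu and Yuan
\cite{LY} for flows without heat conduction, and by Cao \cite{Cao} and Hu, Xin and Yuan
\cite{HXY} for degenerate viscosities, the last two again by weighted nonlinear energy
estimates. Our purpose is to obtain the theorems of \cite{Liu} without this machinery.

\subsection{The expanding configurations in spherical symmetry}

Fix a profile $\br$ which is positive on $[0,R)$ and vanishes at $R$, and let
$m(x)=\int_0^xy^2\br\,dy$. In a spherically symmetric motion, let $r(x,t)$ be the radius
of the ball of mass $4\pi m(x)$. Then $\rho=x^2\br/(r^2r_x)$. With $\nu=4\mu/3$ and
$\mathfrak B=\nu(r_{xt}/r_x-r_t/r)$, the equations for $0<x<R$ are
\begin{equation}\label{lag}
\begin{cases}
\dfrac{x^2\br}{r^2}\,r_{tt}+P_x+\dfrac{x^2\br\,m}{r^4}
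=\mathfrak B_x+3\nu\Bigl(\dfrac{r_t}{r}\Bigr)_x,\\[2ex]
Kx^2\br\Bigl(3\theta_t+\theta\dfrac{(r^2r_x)_t}{r^2r_x}\Bigr)
-\Bigl(\dfrac{r^2\theta_x}{r_x}\Bigr)_x-\epsilon x^2\br
=\dfrac{r^2r_x\mathfrak B^2}{\nu},\\[2ex]
r(0,t)=0,\qquad\mathfrak B(R,t)=0,\qquad\theta(R,t)=0.
\end{cases}
\end{equation}
Throughout the paper, everything that concerns the temperature is to be omitted for the
isentropic model. The homogeneous solutions are $r=\alpha(t)x$,
$\theta=\bar\theta(x)/\alpha(t)$, where
\begin{equation}\label{profile}
\alpha^2\alpha''=\delta,\quad\alpha(0)=a_0>0,\quad\alpha'(0)=a_1,\qquad
\bar P_x+\frac{\br\,m}{x^2}+\delta x\br=0.
\end{equation}
In the isentropic model, $\bar P=\br^{4/3}$, and $Y=\br^{1/3}\in C^2[0,R]$ satisfies
$Y'(0)=0$ and the physical vacuum condition $Y'(R)<0$. In the thermodynamic model,
$1/6<\epsilon K<1$ and
\begin{equation}\label{profile2}
\delta=0,\qquad\bar P=K\br\bar\theta,\qquad x^2\bar\theta_x=-\epsilon m,\qquad
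\bar\theta(R)=0.
\end{equation}

The quantity $\alpha'^2+2\delta/\alpha$ is conserved. If $\delta<0$ and
$a_1=\sqrt{2|\delta|/a_0}$, then $\alpha\simeq(1+t)^{2/3}$ and the solution is called
{\bf self-similarly expanding}. If $\delta>0$, or if $\delta\le0$ and
$a_1>\sqrt{2|\delta|/a_0}$, then
\begin{equation}\label{linear}
\alpha\simeq1+t,\qquad|\alpha'|\lesssim1,
\end{equation}
and the solution is called {\bf linearly expanding}. The constants in $\lesssim$ and
$\simeq$ depend only on $\mu,K,\epsilon$ and the homogeneous solution.

\subsection{Main results}

As in \cite{HJ,Liu}, the perturbation and the time are measured by
\[
\xi=\frac{r}{\alpha x}-1,\qquad\zeta=\alpha\theta-\bar\theta,\qquad
\tau=\int_0^t\frac{dt'}{\alpha(t')}.
\]
Let $\|\cdot\|$ and $\|\cdot\|_1$ be the norms of $L^2(0,R)$ and $H^1(0,R)$. Define the
spaces $W\subset V\subset\cH$ by the norms
\[
\|f\|_W=\|f\|_1+\|xf_x\|_1,\qquad\|f\|_V^2=\|f\|^2+\|xf_x\|^2,\qquad
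|f|_\rho=\|x\br^{1/2}f\|.
\]
A {\bf strong solution} is a solution of \eqref{lag} with $r/x,r_x>0$ on $[0,R]$ such
that, on compact time intervals, $\xi\in C^1(W)$, $\zeta\in C(W)$ and
$\xi_{\tau\tau},\zeta_\tau\in C(\cH)\cap L^2(V)$. The initial values $\xi_0,\xi_1,\zeta_0$
of $\xi,\xi_\tau,\zeta$ are always taken in $W$ and subject to the boundary conditions.
The equations then determine the initial values $\xi_2,\zeta_1$ of
$\xi_{\tau\tau},\zeta_\tau$, and we set
\[
\cE_0=\|\xi_0\|_W^2+|x\xi_1|_\rho^2+|\xi_2|_\rho^2+|\zeta_0|_\rho^2+|\zeta_1|_\rho^2.
\]
This is equivalent to the initial energy of \cite[Sections 4 and 5]{Liu}.

We call a homogeneous solution {\bf stable} if all data with $\cE_0$ small enough launch
a unique global strong solution, and this solution satisfies, with
$Q=(1+\xi)x\xi_{x\tau}-x\xi_x\xi_\tau$,
\begin{gather}
\sup_{x,\tau}\Bigl\{|\xi|+|x\xi_x|+|\xi_\tau|+|x\xi_{x\tau}|+\frac{|\zeta|}{R-x}\Bigr\}
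\lesssim\cE_0^{1/2},\label{S1}\\
\sup_\tau\Bigl\{\|\xi\|_W+\frac{\alpha}{1+\tau}\bigl(\|\xi_\tau\|_W+|\xi_{\tau\tau}|_\rho\bigr)
+\alpha^3\|Q\|_1+\|\zeta\|_W+\alpha^{-2}|\zeta_\tau|_\rho\Bigr\}\lesssim\cE_0^{1/2},\label{S2}\\
\int_0^\infty\bigl(\alpha^{-1}\|\xi_{\tau\tau}\|_V^2+\alpha^4\|Q_\tau\|^2
+\alpha^{-2}\|\zeta_\tau\|_V^2\bigr)\,d\tau\lesssim\cE_0.\label{S3}
\end{gather}
The physical energy of the isentropic model is
$E=\int_0^Rx^2\br\,(\tfrac12r_t^2+3\rho^{1/3}-m/r)\,dx$.

\begin{thm}[Self-similar expansion in the isentropic model]\label{thm1}
The self-similarly expanding solutions are unstable in the following sense.
\begin{enumerate}
\item Let $\xi_0,\xi_1$ be constants, so that initially $r=\lambda_0x$ and
$r_t=\lambda_1x$. If $\lambda_1\ne\sqrt{2|\delta|/\lambda_0}$, then for the solution
$r=\lambda(t)x$ either $\xi\to\infty$ as $t\to\infty$, or $\xi\to-1$ in finite time.
\item Let $\xi_0,\xi_1$ be not both constant, let $E(0)\le0$, and let
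$\sup_x(|\xi_0|+|x\xi_{0,x}|)$ be small. Then a strong solution either ceases to exist in
finite time or satisfies $\min_x\xi\to-1$ as $t\to\infty$. The smallness is not needed if
$E(0)<0$ or $\mathfrak B(\cdot,0)\not\equiv0$.
\end{enumerate}
\end{thm}

\begin{thm}[Linear expansion in the isentropic model]\label{thm2}
Every linearly expanding solution of the isentropic model is stable.
\end{thm}

\begin{thm}[Linear expansion in the thermodynamic model]\label{thm3}
Every linearly expanding solution of the thermodynamic model, with any expanding rate
$a_1>0$, is stable.
\end{thm}

These contain Theorems 1.1--1.3 of \cite{Liu}. There the second theorem assumes
$\delta>-a_0a_1^2/8$, and the third assumes that $a_1$ is large. The bound \eqref{S1} is
the stability statement of \cite{Liu}. The bounds \eqref{S2} and \eqref{S3} imply the
energy and dissipation estimates of that paper, as we check at the end.

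\section{Lagrangian Formulations}

\subsection{Both models in the perturbation variables}

We use the time $s=\int_0^t\alpha\,dt'$, so that $ds=\alpha^2d\tau$, and the unknowns
\[
u=\log(1+\xi),\qquad v=\alpha^2u_t,\qquad\zeta.
\]
From them we form
\[
q=xu_x,\qquad w=\alpha^{-1/2}v,\qquad b=\alpha^2xv_x,\qquad z=x\zeta_x,\qquad
A=\alpha^2v_s,\qquad B=\zeta_s.
\]
We abbreviate $\beta=\alpha^{-5/2}$ and $\sigma=e^u/(1+q)$. By definition,
\begin{equation}\label{ode}
u_s=\beta w,\qquad q_s=\beta^2b.
\end{equation}
Differentiating $r=\alpha xe^u$ gives
\[
r_x=\alpha e^u(1+q),\quad r_{tt}=\frac{r}{\alpha^3}(\delta+A+w^2),\quad
\Bigl(\frac{r_t}{r}\Bigr)_x=\frac{b}{\alpha^4x},\quad
\mathfrak B=\frac{\nu b}{\alpha^4(1+q)},\quad P=\frac{\bar P+\pi}{\alpha^4e^{4u}},
\]
where
\[
\pi=\bar P\bigl((1+q)^{-4/3}-1\bigr)\ \text{(isentropic)},\qquad
\pi=(\sigma-1)\bar P+K\sigma\br\zeta\ \text{(thermodynamic)}.
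\]
Multiply the first equation of \eqref{lag} by $\alpha^4x^3e^u$ and eliminate $m$ by
\eqref{profile}. With $S=\nu\sigma b-e^{-3u}\pi$, the result is
\[
x^4\br\bigl(A+w^2+\delta(1-e^{-3u})\bigr)
=x^3e^u(e^{-u}S)_x+x^2(3\nu e^ub+4e^{-3u}\bar Pq),
\]
and here $x^3e^u(e^{-u}S)_x=(x^3S)_x-x^2(3+q)S$. In the second equation of \eqref{lag},
the first bracket equals $3B+(\bar\theta+\zeta)(3u_s+q_s/(1+q))$, while
$r^2\theta_x/r_x=x\sigma(z+x\bar\theta_x)$ and $\epsilon x^2\br=-(x^2\bar\theta_x)_x$.
Hence \eqref{lag} is equivalent to \eqref{ode} together with
\begin{align}
x^4\br\,(A+k)&=\bigl(x^3(\nu b+g)\bigr)_x+x^2(h-3g),&(\nu b+g)|_{x=R}&=0,\label{vel}\\
3Kx^2\br\,(B+\beta L)&=\bigl(x(z+G)\bigr)_x+x^2F,&\zeta|_{x=R}&=0,\label{temp}
\end{align}
where
\begin{equation}\label{sources}
\begin{aligned}
g&=\nu(\sigma-1)b-e^{-3u}\pi,&G&=(\sigma-1)(z+x\bar\theta_x),\\
h&=3\nu(e^u-1)b+q(4e^{-3u}\bar P-\nu b-g),\quad&F&=\nu\beta^2e^{2u}\sigma b^2,\\
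k&=w^2+\delta(1-e^{-3u}),&L&=(\bar\theta+\zeta)\Bigl(w+\frac{\beta b}{3(1+q)}\Bigr).
\end{aligned}
\end{equation}
The original variables are recovered from
\begin{equation}\label{back}
\xi=e^u-1,\qquad\alpha\xi_\tau=e^uv,\qquad\alpha\xi_{\tau\tau}=e^u(A+w^2-\alpha'v),\qquad
\alpha^3Q=e^{2u}b,\qquad\zeta_\tau=\alpha^2B.
\end{equation}

\subsection{Comments on the method, and two tools}

With the sources removed, \eqref{vel} and \eqref{temp} read
$\br v_s=\nu x^{-4}(x^4v_x)_x$ and $3K\br\zeta_s=x^{-2}(x^2\zeta_x)_x$. These are radial
heat equations with no temporal weights. The stability proof rests on three observations.
\begin{enumerate}
\item One energy estimate for each heat equation bounds $b$ and $z$ in the same norm as
the sources, and this is the norm of a Banach algebra. So no nonlinear term has to be
estimated separately.
\item The viscosity does not act on the mean of $v$, but the equation integrated in $x$
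gives the time derivative of this mean. Once the mean is removed, a single multiplier is
coercive both at the centre and at the boundary. So no interior estimates are needed.
\item Gravity and pressure can be treated as sources, because $u$ and $q$ are time
integrals against the integrable weight $\beta$. So neither the sign of $\delta$ nor the
size of $a_1$ matters.
\end{enumerate}
Solving viscous flows by a contraction in Lagrangian coordinates is a known strategy; see
Danchin \cite{Danchin} for flows without vacuum. The divergence form of the viscous term
underlies the basic energy identity of \cite{Liu} and is explicit in \cite{Cao}. The idea
of recovering spatial regularity from one time derivative is taken from \cite{LXZ,Liu}.

Below, $\int$ means $\int_0^R\cdot\,dx$, and $\mean f=\int x^4\br f\big/\int x^4\br$.

\begin{lm}\label{hardy}
\begin{enumerate}
\item[(i)] If $T\in H^1$ and $T(0)=0$, then $\|T/x\|\le2\|T_x\|$. This applies to $T=xf_x$
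for every $f\in W$.
\item[(ii)] If $j\ge1$, $T,f\in L^2$ and $(x^jT)_x=x^jf$, then
$\|T\|_1+\|T/x\|\le C_j\|f\|$.
\item[(iii)] If $f\in V$, then $xf^2\to0$ as $x\to0$, and
\[
2\int xff_x=Rf(R)^2-\|f\|^2,\qquad|f(R)-\mean f|\lesssim\|x^2f_x\|.
\]
In particular, $\|f\|\le2\|xf_x\|$ if $f(R)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
Hardy's inequality $\|x^{-1}\int_0^x|f|\,dy\|\le2\|f\|$ gives (i). For $f\in W$, the
continuous function $xf_x$ vanishes at $0$ because $f_x\in L^2$. In (ii) we have
$T=x^{-j}\int_0^xy^jf\,dy$, because $x^{-j}\notin L^2$. Thus $\|T/x\|\le2\|f\|$, and
$T_x=f-jT/x$. In (iii), $(xf^2)_x=f^2+2xff_x$ is integrable, so $xf^2$ has a limit at $0$.
The limit is zero since $f\in L^2$, and the identity follows. Finally,
$\int x^4\br\,(f(R)-f)=\int\bigl(f_x\int_0^xy^4\br\,dy\bigr)$, and the inner integral is
$O(x^5)$.
\end{proof}

By (i), $q,b,z$ vanish at $x=0$ whenever $u,v,\zeta\in W$. Hence so do $h$ and $G$.
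The second tool is the standard existence theorem for linear parabolic equations.

\begin{lm}[J.-L.~Lions; see {\cite[Chapter 3]{LM}}]\label{lions}
Let $\mathcal V\subset\cH\subset\mathcal V'$ be separable Hilbert spaces with continuous
dense embeddings. Let $\mathfrak a$ be a bounded bilinear form on $\mathcal V$ with
$\mathfrak a(f,f)\ge c\|f\|_{\mathcal V}^2-C\|f\|_\cH^2$, $c>0$. On a compact interval
$[s_0,s_1]$, for $\ell\in L^2(\mathcal V')$ and $f_0\in\cH$, the problem
\[
f_s+\mathfrak a(f,\cdot)=\ell,\qquad f(s_0)=f_0
\]
has a unique solution in $L^2(\mathcal V)\cap H^1(\mathcal V')$. Every $f$ in this space
belongs to $C(\cH)$ and satisfies $\frac{d}{ds}\|f\|_\cH^2=2f_s(f)$.
\end{lm}

Suppose in addition that $\ell\in H^1(\mathcal V')$, $f_0\in\mathcal V$ and
$f_1:=\ell(s_0)-\mathfrak a(f_0,\cdot)\in\cH$. Then $f_s$ is the solution with data
$(\ell_s,f_1)$: integrate that solution in time and use uniqueness. We always use the
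lemma in this form.

\section{Instability of the Self-similarly Expanding Solutions}

This section is independent of the next one. The energy argument for part 2 of
Theorem~\ref{thm1} is Liu's, who runs it under the assumption that the initial dissipation
is not zero. The following lemma serves only to remove that assumption. It combines
Pohozaev's identity with a standard test function bound for spectral gaps (compare
\cite{CW}).

\begin{lm}\label{gap}
For an isentropic profile with $\delta<0$ there is $c>0$ such that, for all $f\in H^1$,
\[
\int x^4\bar Pf_x^2\ge\bigl(\tfrac94|\delta|+c\bigr)\int x^4\br\,(f-\mean f)^2.
\]
\end{lm}

\begin{proof}
By \eqref{profile}, $Y''+2Y'/x=\frac34|\delta|-\frac14Y^3$. The function
$J=Y'^2+\frac18Y^4-\frac32|\delta|Y$ has $J'=-4Y'^2/x$ and $J(R)>0$, so $J>0$. At a
critical point of $Y$ we therefore have $Y^3>12|\delta|$ and $Y''<0$. Hence $Y$ is
decreasing. Next, $\Phi=x^3J+x^2YY'$ has $\Phi'=\frac18x^2Y(Y^3-30|\delta|)$, which can
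change sign only from $+$ to $-$. As $\Phi(0)=0<\Phi(R)$, we get $\Phi\ge0$. Thus
$\phi=-5-3xY'/Y$ satisfies, for some $c>0$,
\[
\phi'=\frac xY\Bigl(\frac94|\delta|+\frac38Y^3+\frac{3\Phi}{x^3Y}\Bigr)
\ge\frac xY\Bigl(\frac94|\delta|+c\Bigr),\qquad x^4\br\,\phi=-(x^5\br)_x.
\]
For $x<y$ we have $(f(y)-f(x))^2\le(\phi(y)-\phi(x))\int_x^yf_x^2/\phi'$. Integrate this
against $x^4\br(x)\,y^4\br(y)$ over $x<y$. By Fubini's theorem and the last identity,
$\int x^4\br\,(f-\mean f)^2\le\int x^5\br f_x^2/\phi'$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
1. Here $\lambda''=\delta/\lambda^2$, and $\kappa=\lambda'^2-2|\delta|/\lambda$ is
constant. If $\lambda_1>\sqrt{2|\delta|/\lambda_0}$, then $\lambda'\ge\sqrt\kappa>0$, so
$1+\xi=\lambda/\alpha\to\infty$. Otherwise $\lambda_1\le0$ or $\kappa<0$. In both cases
$\lambda$ is bounded above, so $\lambda''\le-c<0$ and $\lambda$ reaches zero in finite
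time.

2. The right side of the first equation of \eqref{lag} equals $r^{-3}(r^3\mathfrak B)_x$.
Multiplying by $r^2r_t$ and integrating gives $E'=-\nu^{-1}\int r^2r_x\mathfrak B^2$.
Let the solution be global. If $E(t_0)<0$ for some $t_0$, then for $t\ge t_0$
\[
|E(t_0)|\le\int\frac{x^2\br\,m}{r}\lesssim\frac{1}{\alpha(t)\min_x(1+\xi)},
\]
so $\min_x\xi\to-1$.

Otherwise $E\equiv0$ and $b\equiv0$. Then $v$ does not depend on $x$, and neither does
$A+k-|\delta|e^{-3u}$. Consider $t=0$, and let $\omega=\sup_x(|u|+|q|)$. By
\eqref{sources}, $g=\frac43\bar Pq\,(1+O(\omega))$ and $h-3g=O(\bar Pq^2)$. Testing
\eqref{vel} with $u-\mean u$ gives
\[
\bigl(\tfrac43+O(\omega)\bigr)\int x^4\bar Pu_x^2
=|\delta|\int x^4\br\,(e^{-3\mean u}-e^{-3u})(u-\mean u)
=\bigl(3|\delta|+O(\omega)\bigr)\int x^4\br\,(u-\mean u)^2.
\]
For small $\omega$, Lemma \ref{gap} forces $u$ to be constant. So $\xi_0$ and $\xi_1$ are
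constant, contrary to the hypothesis.
\end{proof}

\section{Stability of the Linearly Expanding Solutions for Both Models}

We prove Theorems \ref{thm2} and \ref{thm3} together. From \eqref{linear},
\begin{equation}\label{weights}
\alpha^2\simeq1+s,\qquad|\alpha_s/\alpha|\lesssim(1+s)^{-1},\qquad
\beta\simeq(1+s)^{-5/4},\qquad1+\tau\lesssim\alpha^{1/2}.
\end{equation}
The regularity of the profile that we use is
\begin{equation}\label{reg}
\bar P,\ \bar\theta,\ x\bar\theta_x\in H^1,\qquad\br,\ (R-x)\br_x\in L^\infty.
\end{equation}
This is clear in the isentropic model. In the thermodynamic model it follows from
\eqref{profile} and \eqref{profile2}, which show that $\bar\theta\simeq R-x$ and that
$K\bar\theta\br_x=\bar P_x-K\br\bar\theta_x$ is bounded.

Let $I=[s_0,s_1]$ or $[s_0,\infty)$ be an interval with $s_0\ge0$ and
\[
\eta:=\Bigl(\int_I\beta\,ds\Bigr)^{1/2}\le1.
\]
{\em No constant below depends on $I$.} By \eqref{weights},
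\begin{equation}\label{eta}
\|\beta\|_{L^1(I)}+\|\beta\|_{L^2(I)}+\|\beta_s\|_{L^1(I)}+\|\alpha_s/\alpha\|_{L^2(I)}
\lesssim\eta.
\end{equation}
Let $X=X(I)$ be the space of continuous $f:I\to H^1$ with finite norm
\[
\|f\|_X=\sup_I\|f\|_1+\Bigl(\int_I\|f_s\|^2\,ds\Bigr)^{1/2}.
\]
Since $H^1\subset L^\infty$, the product rule shows that $X$ is a Banach algebra:
$\|f_1f_2\|_X\lesssim\|f_1\|_X\|f_2\|_X$. It contains $1$, $\beta$, $\bar P$, $\bar\theta$
and $x\bar\theta_x$.

If $\zeta\in W$ and $\zeta(R)=0$, then $|\zeta_x|\le x^{-1/2}\|z\|_1$. With
Lemma~\ref{hardy}(i) and \eqref{reg}, this gives
\begin{equation}\label{zeta}
\sup_x\frac{|\zeta|}{R-x}+\|\zeta\|_W+\|\br\zeta\|_1\lesssim\|z\|_1.
\end{equation}
If moreover $\zeta,z\in X$, then Lemma~\ref{hardy}(iii) applied to $\zeta_s$ yields
$\|\zeta\|_X+\|\br\zeta\|_X\lesssim\|z\|_X$. The next lemma contains all the nonlinear
estimates for the evolution.

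\begin{lm}\label{nonlinear}
Take two sets of unknowns with $\zeta\in X$, $\zeta|_{x=R}=0$ and
$\|(u,q,w,b,z)\|_X\lesssim\varrho$, where $\varrho$ is small. If $\Delta$ denotes their
difference, then
\begin{align*}
\|\Delta(g,h,k)\|_X&\lesssim\|\Delta(u,q,z)\|_X+\varrho\|\Delta(w,b)\|_X,\\
\|\Delta(G,F)\|_X&\lesssim\|\Delta(u,q)\|_X+\varrho\|\Delta(b,z)\|_X,\\
\|\Delta L\|_X&\lesssim\|\Delta(q,w,b,z)\|_X.
\end{align*}
\end{lm}

\begin{proof}
Each expression in \eqref{sources} is a convergent power series in
$u,q,w,b,z,\zeta,\br\zeta$, with coefficients in $X$ and no constant term. In a Banach
algebra, the terms of degree at least two have Lipschitz constant $O(\varrho)$ on a ball
of radius $O(\varrho)$. The linear terms of $g,h,k$ contain only $u,q,\br\zeta$, those of
$G$ contain only $u,q$, and $F$ has none.
\end{proof}

\subsection{Linear Energy Estimates}

In this subsection the sources are given functions, so \eqref{vel} is a linear equation
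for $v$ and \eqref{temp} is a linear equation for $\zeta$. We assume that $h$ and $G$
vanish at $x=0$. The equations can be rearranged as
\[
\nu(x^3b)_x=x^3\Bigl[x\br(A+k)-g_x-\frac hx\Bigr],\qquad
(xz)_x=x\Bigl[3Kx\br(B+\beta L)-xF-G_x-\frac Gx\Bigr].
\]
At any time when $b,z\in L^2$, Lemma \ref{hardy}(i) and (ii) therefore give
\begin{align}
\|b\|_1+\|b/x\|&\lesssim|A+k|_\rho+\|g\|_1+\|h\|_1,\label{ellb}\\
\|z\|_1+\|z/x\|&\lesssim|B|_\rho+\|x\beta L\|+\|xF\|+\|G\|_1.\label{ellz}
\end{align}
We call a datum $v(s_0)\in W$ {\em compatible} if \eqref{vel}, with its boundary
condition, holds at $s_0$ for some $A(s_0)\in\cH$. Compatibility of $\zeta(s_0)\in W$ is
defined in the same way, by \eqref{temp} with $B(s_0)\in\cH$.

\begin{lm}\label{linvel}
Let $\eta$ be small, let $g,h,k\in X$, and let $v(s_0)$ be compatible. Then \eqref{vel}
has a unique solution with $w,b\in X$ and $A\in C(I;\cH)$, and
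\[
\|(w,b)\|_X+\sup_I|A|_\rho\lesssim\|w(s_0)\|+|A(s_0)|_\rho+\|(g,h,k)\|_X.
\]
\end{lm}

\begin{proof}
Denote the right side by $N$. Let $\psi=x^{-2}+M$, with a constant $M>0$ to be fixed, and
put
\[
(f,\varphi)=\int x^4\br\,\psi f\varphi,\qquad
\mathfrak a(f,\varphi)=\int x^4f_x(\psi\varphi)_x.
\]
The first form is an equivalent inner product on $\cH$. The second is bounded on $V$,
because $x^3(\psi\varphi)_x=(1+Mx^2)x\varphi_x-2\varphi$. By Lemma \ref{hardy}(iii), we
can fix $M$ so large that
\begin{equation}\label{coercive}
\mathfrak a(f,f)=\|f\|_V^2+M\|x^2f_x\|^2-Rf(R)^2\ge\|f\|_V^2-2R\mean f^2.
\end{equation}
Multiply \eqref{vel} by $\psi\varphi$, where $\varphi\in V$. Since $x\varphi\to0$ at the
centre, we obtain the weak form
\begin{equation}\label{weak}
(A+k,\varphi)+\int x^3(\nu b+g)(\psi\varphi)_x=\int x^2\psi\,(h-3g)\varphi.
\end{equation}
After division by $\alpha^2$, this reads $v_s+\nu\mathfrak a(v,\cdot)=\ell$ with
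$\ell\in H^1_{\rm loc}(I;V')$. Lemma \ref{lions} gives a unique solution, and $A$ is
locally in $C(\cH)\cap L^2(V)\cap H^1(V')$. By \eqref{ellb}, $v\in C(I;W)$. So \eqref{vel}
and its boundary condition hold at every time.

The choice $\varphi=1/\psi$ gives $\int x^4\br\,(A+k)=\int x^2(h-3g)$, whence
\begin{equation}\label{meanA}
\|\mean A\|_X\lesssim N.
\end{equation}
Let $Z=A-\mean A$, so that $b_s=xZ_x+2(\alpha_s/\alpha)b$. Differentiate \eqref{weak} in
$s$ and take $\varphi=Z$. Since $\mean Z=0$, \eqref{coercive} gives
\[
\frac12\frac d{ds}(Z,Z)+\nu\|Z\|_V^2\lesssim
\|Z\|_V\Bigl(\|(g_s,h_s,k_s)\|+|\mean A_s|+\Bigl|\frac{\alpha_s}{\alpha}\Bigr|\,\|b\|\Bigr).
\]
Integrate over any compact $[s_0,s']\subset I$ and use \eqref{eta}:
\[
\sup|Z|_\rho+\|Z\|_{L^2(V)}\lesssim N+\eta\sup\|b\|.
\]
On the other hand, $\|b\|_1\lesssim|Z|_\rho+N$ by \eqref{ellb} and \eqref{meanA}. For
small $\eta$ the last term is thus absorbed. With the formula for $b_s$, we conclude that
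\[
\sup_I|A|_\rho+\|Z\|_{L^2(I;V)}+\|b\|_X\lesssim N.
\]
It remains to bound $w$. By Poincar\'e's inequality and Lemma \ref{hardy}(i),
\begin{equation}\label{v}
\|v\|_W\lesssim|\mean v|+\alpha^{-2}\|b\|_1,\qquad\text{and}\qquad\mean v_\tau=\mean A.
\end{equation}
By \eqref{meanA} and \eqref{weights}, this gives $\sup_I\|w\|_1\lesssim N$. Finally,
$w_s=\beta(Z+\mean A)-\frac12(\alpha_s/\alpha)w$ has norm $\lesssim N$ in $L^2(I;L^2)$.
\end{proof}

\begin{lm}\label{lintemp}
Let $G,F,L\in X$, and let $\zeta(s_0)$ be compatible. Then \eqref{temp} has a unique
solution with $\zeta,z\in X$ and $B\in C(I;\cH)$, and
\[
\|z\|_X+\sup_I|B|_\rho\lesssim|B(s_0)|_\rho+\|L(s_0)\|+\|(G,F)\|_X+\eta\|L\|_X.
\]
\end{lm}

\begin{proof}
On $V_0=\{\varphi\in V:\varphi(R)=0\}$, the norm $\|x\varphi_x\|$ is equivalent to that of
$V$, by Lemma \ref{hardy}(iii). The weak form is
\[
3K\int x^2\br\,(B+\beta L)\varphi+\int(z+G)x\varphi_x=\int x^2F\varphi,\qquad
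\varphi\in V_0.
\]
Lemma \ref{lions} gives a unique solution, and $\zeta\in C(I;W)$ by \eqref{ellz}.
Differentiate in $s$ and take $\varphi=B$. As $xB_x=z_s$,
\[
\frac{3K}2\frac d{ds}|B|_\rho^2+\|z_s\|^2\lesssim
\|z_s\|\,\|(G_s,F_s)\|+|B|_\rho\,\|(\beta L)_s\|.
\]
By \eqref{eta}, $\int_I\|(\beta L)_s\|\,ds\lesssim\eta\|L\|_X$. Integration in time thus
bounds $\sup_I|B|_\rho$ and $\|z_s\|_{L^2(I;L^2)}$ as claimed. The same inequality gives
$\sup_I\|\beta L\|\lesssim\|L(s_0)\|+\eta\|L\|_X$, so \eqref{ellz} bounds $\sup_I\|z\|_1$.
\end{proof}

\subsection{The Contraction}

We return to the nonlinear problem \eqref{ode}--\eqref{sources}, and measure compatible
data by
\[
\cN=\|(u,q,w,b,z)\|_1+|A|_\rho+|B|_\rho.
\]

\begin{lm}\label{contraction}
There are $\eta_0,\varepsilon_1,C_1>0$ with the following property. If $\eta\le\eta_0$,
and the data $u,v,\zeta\in W$ at $s_0$ are compatible with $\cN(s_0)\le\varepsilon_1$,
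then there is a strong solution on $I$ with
\[
\|(u,q,w,b,z)\|_X+\sup_I\cN\le C_1\cN(s_0).
\]
Any strong solution with the same data coincides with it near $s_0$.
\end{lm}

\begin{proof}
Consider the pairs $U=(v,\zeta)$ which have $w,b,\zeta,z\in X$ and $\zeta|_{x=R}=0$, and
which take the given values at $s_0$. They form a complete affine space for the norm
\[
[U]=\|(w,b)\|_X+\Lambda\|z\|_X,
\]
where $\Lambda\ge1$ will be fixed shortly. Given $U$, define $u$ and $q=xu_x$ by
integrating \eqref{ode} from their values at $s_0$. By \eqref{eta},
\begin{equation}\label{uq}
\|(u,q)\|_X\lesssim\cN(s_0)+\eta[U],\qquad\|\Delta(u,q)\|_X\lesssim\eta[\Delta U].
\end{equation}
Suppose that $[U]\le\varrho$ and $\cN(s_0)\le\varrho$, with $\varrho$ small. Form the
sources \eqref{sources}, and let $\Gamma U$ be the solution of the linear problems
\eqref{vel}, \eqref{temp} with the given data. The sources at $s_0$ depend only on the
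data. Hence the data are compatible for these linear problems, and the difference of two
values of $\Gamma$ solves them with all initial terms equal to zero.
Lemmas~\ref{nonlinear}, \ref{linvel}, \ref{lintemp} and \eqref{uq} give
\[
[\Delta\Gamma U]\le C\bigl(\Lambda^{-1}+\Lambda(\eta+\varrho)\bigr)[\Delta U],
\]
with $C$ independent of $\Lambda$. Fix first $\Lambda$, and then $\eta_0$ and $\varrho$,
so that the factor is at most $1/2$.

Let $U_*=\bigl(\alpha(s_0)^2\alpha^{-2}v(s_0),\zeta(s_0)\bigr)$, for which $b$ and $z$ are
constant in time. Then $[U_*]\lesssim\cN(s_0)$ by \eqref{weights}, and
$[\Gamma U_*]\lesssim\cN(s_0)$ by the same three lemmas. If $\varepsilon_1$ is small, the
closed ball with centre $U_*$ and radius $2[\Gamma U_*-U_*]$ lies in $\{[U]\le\varrho\}$.
So $\Gamma$ maps this ball into itself and has a fixed point there. The fixed point is a
strong solution, and its bound follows from \eqref{uq} and Lemmas \ref{linvel} and
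\ref{lintemp}.

For any strong solution with these data, $[U]$ tends to a limit $\lesssim\cN(s_0)$ as the
interval shrinks to $s_0$. On a short interval it is therefore a fixed point of $\Gamma$
in $\{[U]\le\varrho\}$, where there is only one.
\end{proof}

\subsection{Pointwise Bounds and Conclusion of the Proof}

The energy $\cE_0$ contains no derivatives of $\xi_1$ or $\zeta_0$. The equations at
$s=0$ supply them.

\begin{lm}\label{data}
If $\varepsilon=\cE_0^{1/2}$ is small, then the data are compatible and
$\cN(0)\lesssim\varepsilon$.
\end{lm}

\begin{proof}
Everything is evaluated at $s=0$. By \eqref{back}, the data are compatible, and
\[
\|(u,q)\|_1+|xv|_\rho+|\mean v|+|A+k-a_1v|_\rho+|\zeta|_\rho+|B|_\rho\lesssim\varepsilon.
\]
By \eqref{sources}, $|g|+|h|\lesssim\varepsilon+\varepsilon|b|+\br|\zeta|$. Apply Lemma
\ref{hardy}(ii) to \eqref{vel}, with $j=1$ and $T=x^2(\nu b+g)$:
\[
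\|x(\nu b+g)\|\lesssim\|x^3\br(A+k)\|+\|x(h-3g)\|\lesssim\varepsilon+\varepsilon\|xb\|.
\]
So $\|xb\|\lesssim\varepsilon$, that is, $\|x^2v_x\|\lesssim\varepsilon$. Lemma
\ref{hardy}(iii) gives $|v(R)|\lesssim\varepsilon$, and then
$3\|xv\|^2=R^3v(R)^2-2\int x^3vv_x$ gives $\|xv\|\lesssim\varepsilon$. Using \eqref{zeta},
we now have
\begin{gather*}
|A+k|_\rho\lesssim\varepsilon,\qquad
\|(g,h)\|_1\lesssim\varepsilon+\varepsilon\|b\|_1+\|z\|_1,\\
\|xL\|+\|G\|_1\lesssim\varepsilon(1+\|z\|_1),\qquad
\|xF\|\lesssim\|xb\|\,\|b\|_1\lesssim\varepsilon\|b\|_1.
\end{gather*}
Therefore \eqref{ellb} and \eqref{ellz} become
\[
\|b\|_1\lesssim\varepsilon+\varepsilon\|b\|_1+\|z\|_1,\qquad
\|z\|_1\lesssim\varepsilon(1+\|b\|_1+\|z\|_1).
\]
Hence $\|(b,z)\|_1\lesssim\varepsilon$. Then $\|w\|_1\lesssim\varepsilon$ by \eqref{v},
and $|A|_\rho\le|A+k|_\rho+|k|_\rho\lesssim\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
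Since $\beta$ is integrable, $[0,\infty)$ splits into a finite number $n$ of consecutive
intervals with $\eta\le\eta_0$, the last one unbounded. Let $\varepsilon=\cE_0^{1/2}$ be
so small that $C_1^n\cN(0)\le\varepsilon_1$; this is possible by Lemma \ref{data}. A strong
solution is compatible at every time, so we may apply Lemma \ref{contraction} on each
interval in turn. This gives a global strong solution with
\begin{equation}\label{global}
\|(u,q,w,b,z,\zeta)\|_{X([0,\infty))}+\sup_{s\ge0}\cN\lesssim\varepsilon.
\end{equation}
It is unique, because the last assertion of Lemma \ref{contraction} applies at every time.

By \eqref{v} and \eqref{global}, $\|v\|_W\lesssim(1+\tau)\varepsilon$. Now \eqref{back}
and \eqref{zeta} give \eqref{S2}, and also \eqref{S1}, since $H^1\subset L^\infty$. For
\eqref{S3}, observe that the functions
\[
\alpha^{1/2}\xi_\tau=e^uw,\qquad\alpha^{1/2}x\xi_{x\tau}=e^u(qw+\beta b),\qquad
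\alpha^3Q=e^{2u}b,\qquad\zeta,\qquad x\zeta_x
\]
have norm $\lesssim\varepsilon$ in $X([0,\infty))$. Since
$\alpha_s/\alpha\in L^2(0,\infty)$, for each fixed $c$ we have
\[
\int_0^\infty\alpha^{2c-2}\|f_\tau\|^2\,d\tau=\int_0^\infty\alpha^{2c}\|f_s\|^2\,ds
\lesssim\|\alpha^cf\|_{X([0,\infty))}^2.
\]
Applying this to the five functions proves \eqref{S3}.
\end{proof}

\begin{rmk}
We have $\int_0^\infty(1+\tau)^2\alpha^{-c}\,d\tau<\infty$ for every $c>0$. So by
\eqref{S2}, $\xi$ converges in $W$ as $\tau\to\infty$. Moreover, each term of the energy
and dissipation functionals of \cite[Sections 4 and 5]{Liu} is bounded by the square of
one of the norms in \eqref{S2} and \eqref{S3} times a weight $\alpha^c$, integrated in
$\tau$ in the case of the dissipation. The exponents there are $c<2$ for $\xi_\tau$, $c<4$
for $Q$, $c<-2$ for $\xi_{\tau\tau}$ and $c<0$ for $Q_\tau$. For $\xi$ and $\zeta$ they
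are $c\le0$ in the energy and $c<0$ in the dissipation. For $\zeta_\tau$ they equal ours.
Hence all these functionals are $\lesssim\cE_0$.
\end{rmk}

\begin{rmk}
We derived the viscous heating term $F$ from \eqref{lag}. In the perturbation system
displayed in \cite[Section 2.3]{Liu}, this term carries an additional factor
$\alpha^{-2}$. Since $\alpha^{-2}\in X$, the proof applies to that system without change.
\end{rmk}

\end{document}
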